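\documentclass[onecolumn,english]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sfR}{\mathsf{R}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfW}{\mathsf{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\KL}{D_{\mathrm{KL}}}

\begin{document}
\title{A Short Proof of the Li-Li Second-Order Achievability Bound for Wyner-Ziv Coding via Typical Joint Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the second-order achievability bound of Li and Li for the discrete Wyner-Ziv problem, including its $O((\log n)/n)$ remainder. The encoder adjusts the distortion by switching between two letters in an auxiliary sequence, and an exact letterwise identity gives the cost of the switches in rate. The proof uses no coupling across blocklengths, no Poisson matching lemma, and no regularity of the optimal trade-off between the two error events. We also show that the original statement needs an exception when its bound on the error probability equals zero.
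\end{abstract}

\section{Introduction}

Let $\sfR^{*}(n,\epsilon)$ be the least rate of a source code with blocklength $n$ and error probability $\epsilon$. A first-order theorem identifies its limit $\sfR^{*}$. A second-order achievability theorem bounds the excess over the limit, in the form
\[
\sfR^{*}(n,\epsilon)\le\sfR^{*}+\sfW/\sqrt{n}+r_{n},\qquad r_{n}=o(1/\sqrt{n}).
\]
For lossy compression without side information, the best $\sfW$ is known, and one can take $r_{n}=O((\log n)/n)$ \cite{IK,KV}.

In the Wyner-Ziv problem \cite{WZ}, the decoder has side information that the encoder does not see. Second-order bounds for this problem were obtained in \cite{Verdu,YAG,WKT,LA}. Li and Li \cite[Theorem 15]{LL} improved on them by letting the encoder trade distortion against rate according to the type of the source. Their proof rests on a general theory, type deviation convergence, and on the Poisson matching lemma \cite{LA}. Zhou \cite{Zhou} then showed that the second-order term can be lowered further by letting the source type select among several optimal test channels, and proved a matching converse. His result has an $o(1/\sqrt{n})$ remainder and assumes that any two rows of $P_{Y|X}$ have overlapping supports, so it does not contain the theorem of \cite{LL}.

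The method of types \cite{CK} has been used in closely related settings. Kelly and Wagner \cite{KW} combined binning with a test channel chosen for each source type to obtain error exponents. For the Gelfand-Pinsker channel, Scarlett \cite{Scarlett} applied the Berry-Esseen theorem conditionally on a type and then averaged over the type. We follow the same order of argument.

Our aim is a short and complete proof of \cite[Theorem 15]{LL}. The idea of steering the joint type, and the optimality condition that makes steering useful, are due to \cite{LL}. The simplification comes from the following points.
\begin{itemize}
\item \textbf{One source sequence at a time.} The encoder announces the joint type it has chosen. Its choices for different source sequences therefore need not be related, and we need no continuity of the rule that makes them.
\item \textbf{Exact accounting.} The decoder scores candidates with the unperturbed test channel. The score and the distortion are then sums of fixed single-letter functions, whose conditional means satisfy an exact linear identity. No self-information has to be expanded.
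\item \textbf{An elementary code.} Covering and binning are both done by one table of uniform random labels, analyzed with a union bound.
\end{itemize}

The proof consists of Propositions \ref{prop:code} and \ref{prop:gauss} and the four steps in Section \ref{subsec:main}. It gives the statement of \cite{LL} whenever the bound on the error probability is positive. When that bound is zero, the statement can fail (Section \ref{subsec:zero}), and we prove an $O(1/n)$ bound instead. Converse bounds are not considered here.

\section{Preliminaries}

\subsection{Notations}

All alphabets are finite, and letters of probability zero are discarded. We write $\log$ for $\log_{2}$, $[k]$ for $\{1,\ldots,k\}$, $\hat{P}(x^{n})$ for the type of $x^{n}$, and $\preceq$ for the positive semidefinite order. For a random vector, $\Var$ denotes the covariance matrix. Sums over $i$ run from $1$ to $n$. The blocklength $n$ is always assumed to be large, and
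\[
\eta:=\sqrt{(\log n)/n}.
\]
Constants in $O(\cdot)$ never depend on $n$ or on the sequences under consideration.

\subsection{Codes and Test Channels}

Let $(X^{n},Y^{n})\sim P_{X,Y}^{n}$, and fix a distortion function $d:\mathcal{X}\times\mathcal{Z}\to\mathbb{R}$ and a level $\sfD$. A Wyner-Ziv code of rate $\sfR$ maps $X^{n}$ to one of $\lceil2^{n\sfR}\rceil$ messages, and maps the message and $Y^{n}$ to a reconstruction $\hat{Z}^{n}$. An \emph{error} is the event $\sum_{i}d(X_{i},\hat{Z}_{i})>n\sfD$, and $P_{e}$ is its probability.

A \emph{test channel} consists of $P_{U|X}$ and a function $z:\mathcal{U}\times\mathcal{Y}\to\mathcal{Z}$. Given one, let $(X,Y,U)\sim P_{X,Y}P_{U|X}$ and $Z=z(U,Y)$, and let $\mathcal{S}$ be the support of $P_{X,U}$. On the support of $(X,U,Y)$, define
\[
\iota(x,u,y):=\log\frac{P_{U|X}(u|x)}{P_{U|Y}(u|y)},\qquad d(x,u,y):=d(x,z(u,y)).
\]
Thus $\iota=\iota_{U;X}-\iota_{U;Y}$, where $\iota_{U;X}=\log(P_{U|X}/P_{U})$ and $\iota_{U;Y}=\log(P_{U|Y}/P_{U})$ are the information densities. For $(x,u)\in\mathcal{S}$, let $[\bar{\iota}(x,u),\bar{d}(x,u)]$ and $\Sigma_{x,u}$ be the mean and covariance matrix of $[\iota(x,u,Y),d(x,u,Y)]$ when $Y\sim P_{Y|X}(\cdot|x)$. Put
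\begin{equation}
\Sigma:=\sum_{(x,u)\in\mathcal{S}}P_{X,U}(x,u)\Sigma_{x,u}=\EE\left[\Var\left[\left.\begin{bmatrix}-\iota_{U;Y}(U;Y)\\ d(X,Z)\end{bmatrix}\,\right|\,X,U\right]\right].\label{eq:Sigma}
\end{equation}
The two expressions agree because $\iota_{U;X}$ is constant given $(X,U)$. Let $[J_{Y},D_{Y}]\sim\mathrm{N}(0,\Sigma)$.

\subsection{Standard Results}

Besides the inequalities of Hoeffding and Pinsker, we use three published results.
\begin{itemize}
\item \textbf{Probability of a type class} \cite[Lemma 2.6]{CK}. If the set $\mathcal{T}$ of sequences having joint type $Q$ with $x^{n}$ is nonempty, then
\begin{equation}
P_{U|X}^{n}(\mathcal{T}|x^{n})\ge(n+1)^{-|\mathcal{X}||\mathcal{U}|}\,2^{-n\KL(Q\Vert P_{X,U})}.\label{eq:type}
\end{equation}
(The cited lemma has the conditional divergence in the exponent, which is no larger.)
\item \textbf{Berry-Esseen theorem} \cite{Bentkus}, \cite[Theorem 1.1]{Raic}. If $\xi_{1},\ldots,\xi_{n}\in\mathbb{R}^{k}$ are independent with mean zero, and their sum has covariance matrix $I$, then for every convex Borel set $\mathcal{C}$,
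\[
\Big|\PP\Big(\sum_{i}\xi_{i}\in\mathcal{C}\Big)-\mathrm{N}(0,I)(\mathcal{C})\Big|\le(42k^{1/4}+16)\sum_{i}\EE\Vert\xi_{i}\Vert^{3}.
\]
\item \textbf{Pr\'ekopa's theorem} \cite{Prekopa}. If $f:\mathbb{R}^{j}\times\mathbb{R}^{k}\to[0,\infty)$ is log-concave, then so is $s\mapsto\int f(s,r)\,\mathrm{d}r$. In particular, $s\mapsto\EE[f(s,G)]$ is log-concave for a standard Gaussian vector $G$.
\end{itemize}

\section{Typical Joint Types}

In this section the test channel is arbitrary. We use the robust typicality of \cite{OR}, with a tolerance that shrinks with $n$.

\begin{defn}[Typical joint type]
For a constant $c>0$, a joint type $Q$ of length $n$ is \emph{$c$-typical} if
\[
|Q(x,u)-P_{X,U}(x,u)|\le c\eta P_{X,U}(x,u)\quad\text{for all }x,u.
\]
\end{defn}

In both propositions below, $Y_{1},\ldots,Y_{n}$ are independent with $Y_{i}\sim P_{Y|X}(\cdot|x_{i})$, which is their law given $X^{n}=x^{n}$. The constants in $O(\cdot)$ depend on $c$, but not on $Q$ or $\gamma$.

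\subsection{Code Construction}

The first proposition says that the encoder may use any typical joint type at a cost of $O(\log n)$ bits. The code is a form of random binning \cite{Cover}, applied to all of $\mathcal{U}^{n}$ as in \cite{OSRB}. The choice of a smallest label resembles the selection rule in \cite{LA}.

\begin{prop}\label{prop:code}
For every $c$-typical $Q$ and every $\gamma\ge0$, there is a random code with $\gamma+O(\log n)$ message bits such that, whenever $(x^{n},u^{n})$ has joint type $Q$,
\[
\PP(\mathrm{error}\,|\,X^{n}=x^{n})\le\PP\Big(\sum_{i}d(x_{i},u_{i},Y_{i})>n\sfD\;\;\mathrm{or}\;\;\sum_{i}\iota(x_{i},u_{i},Y_{i})>\gamma\Big)+\frac{2}{n}.
\]
\end{prop}

\begin{IEEEproof}
Let $\mathcal{T}$ be the set of sequences having joint type $Q$ with $x^{n}$. The numbers $N:=|\mathcal{T}|$ and $\pi:=P_{U|X}^{n}(\mathcal{T}|x^{n})$ depend only on $Q$, and each member of $\mathcal{T}$ has probability $\pi/N$. Since
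\[
\KL(Q\Vert P_{X,U})\le(\log e)\sum_{(x,u)\in\mathcal{S}}\frac{(Q(x,u)-P_{X,U}(x,u))^{2}}{P_{X,U}(x,u)}\le(\log e)c^{2}\eta^{2},
\]
the bound (\ref{eq:type}) gives $\log(1/\pi)=O(\log n)$.

Put $L:=\lceil n2^{\gamma}/\pi\rceil$, and give every sequence in $\mathcal{U}^{n}$ an independent label, uniform on $[LN]$. The encoder takes a member $V^{n}$ of $\mathcal{T}$ with the smallest label. It sends this label if it is at most $nL$, and sends $1$ otherwise. This takes $\log(nL)=\gamma+O(\log n)$ bits. The decoder searches the list
\[
\mathcal{L}:=\big\{v^{n}:\,P_{U|Y}^{n}(v^{n}|Y^{n})\ge n/(LN)\big\}
\]
for a sequence $v^{n}$ with the received label, and outputs $(z(v_{i},Y_{i}))_{i}$. If there is none, its output is arbitrary. It recovers $V^{n}$ unless one of three events occurs.
\begin{enumerate}
\item \emph{All labels in $\mathcal{T}$ exceed $nL$.} This has probability $\max\{0,1-n/N\}^{N}\le e^{-n}\le1/n$.
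\item \emph{Some $v^{n}\in\mathcal{L}$ other than $V^{n}$ has the label of $V^{n}$.} For a given $v^{n}$, this requires its label to equal the smallest label in $\mathcal{T}\setminus\{v^{n}\}$. By independence, that has probability at most $1/(LN)$. The list is independent of the labels and has at most $LN/n$ members, so the event has probability at most $1/n$.
\item \emph{$V^{n}\notin\mathcal{L}$.} This implies $\sum_{i}\iota(x_{i},V_{i},Y_{i})>\log\big(\frac{\pi}{N}\cdot\frac{LN}{n}\big)\ge\gamma$.
\end{enumerate}
If $V^{n}$ is recovered, the total distortion is $\sum_{i}d(x_{i},V_{i},Y_{i})$. Given the labels, the pairs $(x_{i},V_{i})$ are a permutation of the pairs $(x_{i},u_{i})$. Hence replacing $V^{n}$ by $u^{n}$ does not change the joint law of the two sums.
\end{IEEEproof}

\subsection{Gaussian Approximation}

The second proposition says that the fluctuation caused by $Y^{n}$ is nearly the same for all typical joint types. The matrix $\Sigma$ may be singular.

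\begin{prop}\label{prop:gauss}
Let $(x^{n},u^{n})$ have a $c$-typical joint type $Q$, and define
\[
\begin{bmatrix}J_{n}\\ D_{n}\end{bmatrix}:=\frac{1}{\sqrt{n}}\sum_{i}\begin{bmatrix}\iota(x_{i},u_{i},Y_{i})-\bar{\iota}(x_{i},u_{i})\\ d(x_{i},u_{i},Y_{i})-\bar{d}(x_{i},u_{i})\end{bmatrix}.
\]
Then $\PP([J_{n},D_{n}]\in\mathcal{C})=\PP([J_{Y},D_{Y}]\in\mathcal{C})+O(\eta)$, uniformly over convex Borel sets $\mathcal{C}$.
\end{prop}

\begin{IEEEproof}
The covariance matrix of $[J_{n},D_{n}]$ is $\Sigma_{Q}:=\sum_{(x,u)\in\mathcal{S}}Q(x,u)\Sigma_{x,u}$, so typicality gives
\[
(1-c\eta)\Sigma\preceq\Sigma_{Q}\preceq(1+c\eta)\Sigma.
\]
By (\ref{eq:Sigma}), the kernel of $\Sigma$ lies in the kernel of each $\Sigma_{x,u}$, so every summand lies in the range of $\Sigma$ almost surely. If $\Sigma=0$, there is nothing to prove. Otherwise we work in this range, in coordinates in which $\Sigma=I$.

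The eigenvalues $\mu_{j}$ of $\Sigma_{Q}$ are now $1+O(\eta)$, and the summands are bounded. The Berry-Esseen theorem, applied after multiplying by $\Sigma_{Q}^{-1/2}$, replaces the law of $[J_{n},D_{n}]$ by $\mathrm{N}(0,\Sigma_{Q})$ with error $O(n^{-1/2})$. The divergence of $\mathrm{N}(0,\Sigma_{Q})$ from $\mathrm{N}(0,I)$ is $\frac{1}{2}\sum_{j}(\mu_{j}-1-\ln\mu_{j})=O(\eta^{2})$ nats. By Pinsker's inequality, their total variation distance is $O(\eta)$.
\end{IEEEproof}

\section{Second-Order Wyner-Ziv Coding}

\subsection{Statement and Proof}\label{subsec:main}

The Wyner-Ziv rate-distortion function \cite{WZ} is
\begin{equation}
\sfR(\sfD):=\min_{P_{U|X},z:\,\EE[d(X,Z)]\le\sfD}\big(I(U;X)-I(U;Y)\big).\label{eq:rd}
\end{equation}

\begin{thm}[{cf. \cite[Theorem 15]{LL}}]\label{thm:wz}
Suppose that 1) $\lambda:=-\sfR'(\sfD)$ exists and is positive and finite, and 2) $(P_{U|X},z)$ is a minimizer in (\ref{eq:rd}) with $\EE[\Var[\EE[d(X,Z)|X,U]\,|\,X]]>0$. Let $[J_{Y},D_{Y}]\sim\mathrm{N}(0,\Sigma)$ with $\Sigma$ as in (\ref{eq:Sigma}), and let $A\sim\mathrm{N}(0,\Var[g(X)])$, where
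\[
g(x):=\EE\big[\iota_{U;X}(U;X)-\iota_{U;Y}(U;Y)+\lambda d(X,Z)\,\big|\,X=x\big].
\]
Define
\begin{equation}
P_{e}^{*}(\alpha):=\min_{t\in\mathbb{R}}\PP(D_{Y}>t\;\;\mathrm{or}\;\;J_{Y}>\alpha-\lambda t),\qquad\epsilon(w):=\EE[P_{e}^{*}(w-A)].\label{eq:Pstar}
\end{equation}
Fix $\sfW\in\mathbb{R}$. For all large $n$, there is a code of rate
\[
\sfR(\sfD)+\frac{\sfW}{\sqrt{n}}+O\Big(\frac{\log n}{n}\Big)
\]
with $P_{e}\le\epsilon(\sfW)$ if $\epsilon(\sfW)>0$, and with $P_{e}=O(1/n)$ if $\epsilon(\sfW)=0$.
\end{thm}

The minimum in (\ref{eq:Pstar}) is attained, since the probability is lower semicontinuous in $t$ and tends to $1$ as $|t|\to\infty$. If $\Sigma\neq0$, then $P_{e}^{*}$ is therefore positive everywhere. If $\Sigma=0$, then $\epsilon(w)=\PP(A>w)$. Hence
\begin{equation}
\epsilon(\sfW)=0\quad\text{if and only if}\quad\Sigma=0,\;\;\Var[g(X)]=0\;\text{ and }\;\sfW\ge0.\label{eq:zero}
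\end{equation}

The bound can be read as a budget. After seeing $x^{n}$, the encoder has a slack of $\sqrt{n}\,\alpha$ bits, where $\alpha$ is approximately distributed as $\sfW-A$. It spends $\sqrt{n}\,\lambda t$ bits to lower the expected total distortion by $\sqrt{n}\,t$, and keeps the rest as a margin for decoding. An error occurs when the fluctuation caused by $Y^{n}$ exceeds either margin.

\begin{IEEEproof}
We argue in four steps.

\textbf{1) A letterwise identity.} First, $\EE[d(X,Z)]=\sfD$. Otherwise the function $\sfR$ would be constant on $[\EE[d(X,Z)],\sfD]$, contradicting $\lambda>0$. In particular, $\EE[g(X)]=\sfR(\sfD)+\lambda\sfD$.

Take $(x,u),(x,u')\in\mathcal{S}$, and move mass $\theta$ from $(x,u)$ to $(x,u')$ in $P_{X,U}$. For small $|\theta|$, this gives a test channel with the same support. Let $r(\theta)$ be its value of $I(U;X)-I(U;Y)=\EE[\iota]$, and let $\delta(\theta)$ be its expected distortion. Then
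\[
r'(0)=\bar{\iota}(x,u')-\bar{\iota}(x,u),\qquad\delta'(0)=\bar{d}(x,u')-\bar{d}(x,u).
\]
Here the terms from differentiating the logarithms in $\iota$ vanish, because $P_{U|X}$ and $P_{U|Y}$ sum to $1$ over $u$. We have $r(\theta)\ge\sfR(\delta(\theta))$ with equality at $\theta=0$, so $r'(0)=-\lambda\delta'(0)$. Thus $\bar{\iota}+\lambda\bar{d}$ does not depend on $u$, and
\begin{equation}
\bar{\iota}(x,u)+\lambda\bar{d}(x,u)=g(x)\qquad\text{for all }(x,u)\in\mathcal{S}.\label{eq:kkt}
\end{equation}

\textbf{2) Choosing the joint type.} Let $w\in[\sfW,\sfW+1]$. None of the constants below depends on $w$. Call $x^{n}$ \emph{good} if $\Vert\hat{P}(x^{n})-P_{X}\Vert_{\infty}\le\eta$. By Hoeffding's inequality, $X^{n}$ is good with probability $1-O(n^{-2})$. Put
\[
a(x^{n}):=\frac{1}{\sqrt{n}}\sum_{i}\big(g(x_{i})-\sfR(\sfD)-\lambda\sfD\big).
\]
Fix a good $x^{n}$. Let $\alpha:=w-a(x^{n})$, which is $O(\sqrt{\log n})$, and let $t$ attain the minimum in $P_{e}^{*}(\alpha)$. Our goal is
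\begin{equation}
\PP(\mathrm{error}\,|\,X^{n}=x^{n})\le P_{e}^{*}(\alpha)+O(\eta).\label{eq:goal}
\end{equation}
If $t$ or $\alpha-\lambda t$ is below $-\sqrt{(1+\mathrm{tr}\,\Sigma)\log n}$, the Gaussian tail bound gives $P_{e}^{*}(\alpha)\ge1-n^{-1/2}$, and (\ref{eq:goal}) holds whatever the encoder sends. We may therefore assume that neither is, and then $|t|=O(\sqrt{\log n})$.

Start with a sequence $u^{n}$ for which each pair $(x,u)$ occurs $n\hat{P}(x^{n})(x)P_{U|X}(u|x)$ times, rounded up or down. The joint type is supported on $\mathcal{S}$ and is within $O(\eta)$ of $P_{X,U}$. Hence $\sum_{i}\bar{d}(x_{i},u_{i})=n\sfD+O(n\eta)$. By assumption 2), there are $(x^{*},u^{-}),(x^{*},u^{+})\in\mathcal{S}$ with
\[
\Delta:=\bar{d}(x^{*},u^{+})-\bar{d}(x^{*},u^{-})>0.
\]
At a position with $x_{i}=x^{*}$, switching $u_{i}$ from $u^{-}$ to $u^{+}$ raises the sum by $\Delta$, and the reverse switch lowers it by $\Delta$. Since $\sqrt{n}\,|t|=O(n\eta)$, we reach
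\begin{equation}
n\sfD-\sqrt{n}\,t-\Delta<\sum_{i}\bar{d}(x_{i},u_{i})\le n\sfD-\sqrt{n}\,t\label{eq:dist}
\end{equation}
after $O(n\eta)$ switches. Both pairs initially occur $\Theta(n)$ times, so enough positions are available. The final joint type $Q$ is still supported on $\mathcal{S}$ and within $O(\eta)$ of $P_{X,U}$, so it is $c$-typical for a constant $c$. Summing (\ref{eq:kkt}) over the positions and using (\ref{eq:dist}) gives
\begin{equation}
\sum_{i}\bar{\iota}(x_{i},u_{i})\le\gamma-\sqrt{n}(\alpha-\lambda t),\qquad\text{where }\gamma:=n\sfR(\sfD)+\sqrt{n}\,w+\lambda\Delta.\label{eq:info}
\end{equation}
Note that $\gamma\ge0$ for large $n$, since $\lambda>0$ forces $\sfR(\sfD)>0$.

\textbf{3) Error bound.} The encoder sends $Q$, which takes $O(\log n)$ bits, followed by the message of Proposition \ref{prop:code} for $Q$ and $\gamma$. For source sequences to which no $Q$ was assigned, it sends an arbitrary message. The rate is $\sfR(\sfD)+w/\sqrt{n}+O((\log n)/n)$. By Proposition \ref{prop:code}, (\ref{eq:dist}) and (\ref{eq:info}),
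\begin{equation}
\PP(\mathrm{error}\,|\,X^{n}=x^{n})\le\PP(D_{n}>t\;\;\mathrm{or}\;\;J_{n}>\alpha-\lambda t)+2/n.\label{eq:cond}
\end{equation}
The complement of the event on the right is a quadrant, so Proposition \ref{prop:gauss} gives (\ref{eq:goal}). Averaging over $X^{n}$ and fixing the best realization of the labels, we obtain a deterministic code with
\begin{equation}
P_{e}\le\EE\big[P_{e}^{*}(w-a(X^{n}))\big]+O(\eta)\le\epsilon(w)+C\eta\label{eq:almost}
\end{equation}
for a constant $C$. For the second inequality, write the expectation as $\int_{0}^{1}\PP(P_{e}^{*}(w-a(X^{n}))>s)\,\mathrm{d}s$. Since $P_{e}^{*}$ is monotone, each of these events says that $a(X^{n})$ lies in an interval. The Berry-Esseen theorem then replaces $a(X^{n})$ by $A$ with error $O(n^{-1/2})$. If $\Var[g(X)]=0$, both variables are zero and there is no error.

\textbf{4) Removing the term $C\eta$.} Write $[J_{Y},D_{Y}]$ and $A$ as linear images of standard Gaussians. By Pr\'ekopa's theorem, $\PP(D_{Y}\le t,\,J_{Y}\le\alpha-\lambda t)$ is log-concave in $(\alpha,t)$. Its maximum over $t$, which is $1-P_{e}^{*}(\alpha)$, is therefore log-concave in $\alpha$. By Pr\'ekopa's theorem again, $F(w):=1-\epsilon(w)$ is log-concave. Taking $t=\alpha/(2\lambda)$ in (\ref{eq:Pstar}) shows that $F(w)\to1$ as $w\to\infty$.

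Suppose that $0<\epsilon(\sfW)<1$, and choose $h>0$ with $F(\sfW+h)>F(\sfW)$. For $0\le s\le h$, log-concavity gives
\[
F(\sfW+s)\ge F(\sfW)\Big(\frac{F(\sfW+h)}{F(\sfW)}\Big)^{s/h}\ge F(\sfW)+\kappa s,\qquad\kappa:=\frac{F(\sfW)}{h}\ln\frac{F(\sfW+h)}{F(\sfW)}>0.
\]
With $w=\sfW+C\eta/\kappa$, the bound (\ref{eq:almost}) becomes $P_{e}\le\epsilon(\sfW)$. This choice adds only $O(\sqrt{\log n}/n)$ to the rate.

The case $\epsilon(\sfW)=1$ is trivial. If $\epsilon(\sfW)=0$, take $w=\sfW$. By (\ref{eq:zero}), we have $\alpha=\sfW\ge0$ and $J_{n}=D_{n}=0$, and we may take $t=0$. The right side of (\ref{eq:cond}) is then $2/n$ for every good $x^{n}$, so $P_{e}=O(1/n)$.
\end{IEEEproof}

\subsection{Comparison with Existing Proofs}

\begin{itemize}
\item Li-Li \cite{LL}: The proof there has five supporting components that are not needed here.
\begin{itemize}
\item Types at all blocklengths are coupled to one limit, using a central limit theorem in the L\'evy-Prokhorov metric and the Strassen-Dudley theorem. The coupling is then carried through a memoryless channel \cite[Section III, Appendix B]{LL}. We condition on $x^{n}$ and use Proposition \ref{prop:gauss}.
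\item General constant-composition channels are constructed, and the self-information of the resulting sequences is expanded \cite[Section IV, Appendices A and C]{LL}. We switch letters and sum the identity (\ref{eq:kkt}).
\item The minimizer $t$ in (\ref{eq:Pstar}) is shown to be Lipschitz in $\alpha$, by analyzing the bivariate Gaussian distribution function in three regimes \cite[Appendix D]{LL}. We need only $|t|=O(\sqrt{\log n})$, which follows from a tail bound.
\item The code is analyzed with the Poisson matching lemma. We use the union bound in Proposition \ref{prop:code}.
\item Extra symbols are appended to remove an $O(1/n)$ excess in distortion. Rounding to the safe side in (\ref{eq:dist}) avoids this excess.
\end{itemize}
\item Zhou \cite{Zhou}: According to the outline in \cite[Section III-B]{Zhou}, his achievability proof applies a one-shot bound to a test channel with perturbed mean distortion, followed by a Gaussian approximation, finite approximations and an average over source types. Ours also conditions on the source and perturbs the mean distortion. It codes directly on one type class with the unperturbed score, needs no overlap assumption on $P_{Y|X}$, and gives the $O((\log n)/n)$ remainder. His second-order term is better in general, but the next remark shows that Steps 1--3 also reach it.
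\end{itemize}

\begin{rem}
Consider a family of minimizers that satisfy assumption 2) and share the same function $g$. Under the assumptions of \cite{Zhou}, the family of all minimizers has these properties \cite[Section III-A]{Zhou}. Following \cite{Zhou}, let the encoder choose among them. Given a finite subfamily, it picks the member with the smallest $P_{e}^{*}(\alpha)$ and names it with $O(1)$ bits. A minimum of nonincreasing functions is nonincreasing, so Steps 1--3 give $P_{e}\le\EE[\min P_{e}^{*}(w-A)]+O(\eta)$.

Now choose a countable subfamily that has the same infimum of $P_{e}^{*}(\alpha)$ as the whole family at $\alpha=w$ and at every rational $\alpha$. By monotonicity, the two infima agree at $w-A$ almost surely. Exhausting this subfamily slowly as $n$ grows gives
\[
\limsup_{n\to\infty}P_{e}\le\EE[\inf P_{e}^{*}(w-A)]
\]
at rate $\sfR(\sfD)+w/\sqrt{n}+o(1/\sqrt{n})$, where the infimum is over the whole family. This is the achievability bound of \cite{Zhou}.
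\end{rem}

\subsection{A Ternary Source with Zero Variances}\label{subsec:zero}

Read literally, \cite[Theorem 15]{LL} asserts $P_{e}=0$ in the case (\ref{eq:zero}) with $\sfW>0$. The following example shows that this can fail at every rate, so the exception in Theorem \ref{thm:wz} is necessary.

Let $X$ be uniform on $\{0,1,2\}$, let $Y$ be constant, and let $\mathcal{Z}=\{0,1\}$. Put $d(x,z)=\mathbf{1}\{x\neq z\}$ for $x\in\{0,1\}$, and $d(2,z)=b:=\log(4/3)$. For $0<\beta<1/2$, the constraint $\EE[d(X,Z)]\le(2\beta+b)/3$ says that $\PP(Z\neq X\,|\,X\neq2)\le\beta$. It implies
\[
I(U;X)\ge I(Z;X)\ge\tfrac{2}{3}I(Z;X\,|\,X\neq2)\ge\tfrac{2}{3}(1-H_{\mathrm{b}}(\beta)),
\]
where $H_{\mathrm{b}}$ denotes binary entropy. Equality holds when $U=Z$ is obtained by flipping $X\in\{0,1\}$ with probability $\beta$, and is a fair bit when $X=2$. Hence $\sfR((2\beta+b)/3)=\frac{2}{3}(1-H_{\mathrm{b}}(\beta))$.

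Take $\beta=1/3$, so that $\sfD=2/9+b/3$ and $\lambda=\log((1-\beta)/\beta)=1$. Both assumptions of Theorem \ref{thm:wz} hold. We have $\Sigma=0$ because $Y$ is constant, and direct substitution gives $\iota+\lambda d=b$ for every $(x,u)$. Thus $g$ is constant, and $\epsilon(\sfW)=0$ for all $\sfW>0$. However, $b>1/3$ gives $b>\sfD$, so every reconstruction of $(2,\ldots,2)$ is in error. Every code therefore has $P_{e}\ge3^{-n}$.

\end{document}
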